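# On the Spectrum of the 't Hooft Equation.

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In two-dimensional quantum chromodynamics with infinitely many colours, the meson masses are given by an integral equation due to 't Hooft [15]:

$$
\Big(\frac{\alpha_1}{x}+\frac{\alpha_2}{1-x}\Big)\varphi(x)-\mathrm{f.p.}\!\int_0^1\frac{\varphi(y)}{(x-y)^2}\,dy=2\pi^2\lambda\,\varphi(x),\qquad 0<x<1. \tag{1.1}
$$

The numbers $\lambda$ and $1+\alpha_j$ are proportional to the squared masses of the meson and of its two quarks. We assume $\alpha_1,\alpha_2>-1$. The Friedrichs realization has a discrete spectrum $0<\lambda_0\le\lambda_1\le\cdots$. Its construction, its eigenfunctions $\varphi_n$ and the growth of $\lambda_n$ were studied in [10, 11, 6].

When $\alpha_1=\alpha_2=0$, equation (1.1) describes the Cauchy process killed outside an interval. For this case Kulczycki, Kwaśnicki, Małecki and Stós [13] proved that the eigenvalues are simple and that

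$$
2\lambda_n=n+\tfrac34+O(1/n),\qquad \varphi_n(1-x)=(-1)^n\varphi_n(x). \tag{1.2}
$$

These are the only facts about (1.1) that we take from the literature.

We consider two open questions. The first is the behaviour of $\lambda_n$ for general masses. The Coulomb terms in (1.1) scale like the integral operator, so they cannot be treated as perturbations near the endpoints. A logarithmic correction to (1.2) was predicted in [15]. Brower, Spence and Weis [5] computed the constant term by formal matching, and further terms were obtained formally in [9, 14, 3]. We know of no proof of the Brower–Spence–Weis law for $(\alpha_1,\alpha_2)\neq(0,0)$.

The second question is a conjecture of Fateev, Lukyanov and Zamolodchikov [9]. For $\alpha_1=\alpha_2=\alpha$ they related (1.1) to the difference equation

$$
Q(\nu+2i)+Q(\nu-2i)-2Q(\nu)=-\frac{4\pi\lambda}{f(\nu)}Q(\nu),\qquad f(\nu)=\frac{2\alpha}{\pi}+\nu\coth\frac{\pi\nu}{2}. \tag{1.3}
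$$

Let $Q_+$ and $Q_-$ be its odd and even solutions of subexponential growth. Let $\Delta_+$ and $\Delta_-$ be the spectral determinants formed with the $\lambda_{2m}$ and the $\lambda_{2m+1}$. The conjecture states that, up to additive constants which depend on the regularization of the determinants,

$$
\partial_\lambda\log\Delta_-=2i\,\frac{Q_+'(i)}{Q_+(i)},\qquad
\partial_\lambda\log\Delta_+=2i\Big(1-\frac{2\alpha}{\pi^2\lambda}\Big)\frac{Q_-'(i)}{Q_-(i)}. \tag{1.4}
$$

It was formulated in [9] for $\alpha=0$ and extended to general $\alpha$ by Litvinov and Meshcheriakov [14]; see also [2, 3]. These papers use (1.4) to compute the spectral sums $\sum\lambda_n^{-j}$ in closed form. The relations have been tested by series expansions and numerically but, as far as we know, have not been proved.

We obtain the following results for all positive quark masses:

- Every eigenvalue is simple, and every eigenfunction satisfies an exact normalization identity.
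- The Brower–Spence–Weis law holds, together with the next terms, of orders $n^{-1}\log n$ and $n^{-1}$.
- The relations (1.4) hold, and they are the equal-mass case of a trace formula valid for arbitrary masses.

We do not treat the terms of order $n^{-2}$ and beyond in the formal series of [9, 14].

Our method comes from the work of Escobedo and Velázquez [8] on the linearized coagulation equation, which builds on [4]. In a logarithmic variable, a homogeneous nonlocal operator becomes a multiplier combined with an imaginary shift. The resulting Carleman equation is solved by a Cauchy integral, and the behaviour of the solution is read from its poles. We apply this to the boundary layers of (1.1). Their Mellin transform was already used formally in [5], and a factor of the same kind appears in [16] for the relativistic Hardy operator.

We join the two layers in the manner of [13]. To identify the eigenvalues so obtained, and to prove (1.4), we use a rank-one commutator which appears in Kato [12]. A related commutator was used in [7] to study the parity of mesons.

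Section 2 contains the main results and the Carleman equation. Its coefficient is described in Section 3, and the equation is solved in Section 4. The boundary layer is constructed in Section 5. The three theorems are proved in Sections 6, 7 and 8. Two technical lemmas are left to the Appendix.

## 2. The Transformed Equation

We write

$$
\kappa_j=\alpha_j/\pi,\qquad a=\kappa_1+\kappa_2,\qquad b=\kappa_2-\kappa_1,\qquad s=\frac1{\cosh t},\qquad T=\tanh t .
$$

The Fourier transform is $\widehat\phi(\nu)=\int e^{-i\nu t}\phi\,dt$. We set $P=-i\partial_t$ and $\langle u,v\rangle=\int uv\,dt$. All constants in our estimates are locally uniform in $\alpha_1,\alpha_2>-1$.

**Proposition 2.1.** *Let $x=(1+T)/2$ and $\phi(t)=\varphi(x)$. Then (1.1) is equivalent to*

$$
L\phi=\pi\lambda s^2\phi,\qquad \phi\in H^1(\mathbb R),\qquad L=P\coth\frac{\pi P}{2}+a+bT. \tag{2.1}
$$

*Moreover $L\ge\frac2\pi\min_j(1+\alpha_j)>0$, and the form domain of (1.1) becomes $H^{1/2}(\mathbb R)$.*

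**Proof.** The quadratic form of (1.1) on $C_c^\infty(0,1)$ is

$$
\frac12\int_0^1\!\!\int_0^1\frac{|\varphi(x)-\varphi(y)|^2}{(x-y)^2}\,dx\,dy+\int_0^1\Big(\frac{1+\alpha_1}{x}+\frac{1+\alpha_2}{1-x}\Big)|\varphi|^2dx .
$$

The change of variables gives

$$
dx=\tfrac12s^2dt,\quad \frac{dx}{x}=(1-T)dt,\quad \frac{dx}{1-x}=(1+T)dt,\quad \frac{dx\,dy}{(x-y)^2}=\frac{dt\,dt'}{\sinh^2(t-t')} .
$$

Since $\int_{\mathbb R}(1-\cos\nu t)\sinh^{-2}t\,dt=\pi\nu\coth\frac{\pi\nu}2-2$, the form equals $\pi\langle\bar\phi,L\phi\rangle$. The lower bound follows from $\nu\coth\frac{\pi\nu}{2}\ge\frac2\pi$. Finally, $L-|P|$ is bounded, so weak solutions belong to $H^1$. ∎

The operator $sL^{-1}s$ is compact and depends continuously on $\alpha_1,\alpha_2$. Hence the $\lambda_n$ are continuous functions of these parameters. We choose real eigenfunctions with $\pi\int s^2\phi_n\phi_m\,dt=\delta_{nm}$ and define

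$$
A_n=\langle s,\phi_n\rangle=\int_0^1\frac{\varphi_n\,dx}{\sqrt{x(1-x)}},\qquad
B_n=\langle sT,\phi_n\rangle=\int_0^1\frac{(2x-1)\varphi_n\,dx}{\sqrt{x(1-x)}} .
$$

Our first result shows that the eigenfunctions fall into two classes, even when (1.1) has no reflection symmetry.

**Theorem 2.2.** *All the eigenvalues of (1.1) are simple, and*

$$
(\pi\lambda_n-a)A_n^2+\pi\lambda_nB_n^2=1 . \tag{2.2}
$$

*If $n$ is odd, then $A_n=0$. If $n$ is even, then $2\pi\lambda_nB_n+bA_n=0$.*

The second result describes the large eigenvalues. For $\kappa>-1/\pi$ let

$$
I(\kappa)=\lim_{v\to\infty}\Big[\int_0^v\log\Big(\coth\pi y+\frac\kappa y\Big)dy-\kappa\log v\Big]. \tag{2.3}
$$

**Theorem 2.3.** *Let $N_n=\pi(n+\frac12)+I(\kappa_1)+I(\kappa_2)$. As $n\to\infty$,*

$$
2\pi\lambda_n=N_n+a\log N_n+\frac{a^2\log N_n-2\kappa_1\kappa_2}{N_n}+O(n^{-3/2}). \tag{2.4}
$$

Since $I(0)=\pi/8$, this agrees with (1.2). It also shows that the following products converge:

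$$
\Delta_+(\lambda)=\prod_{n\ \rm even}\Big(1-\frac\lambda{\lambda_n}\Big)e^{\lambda/\lambda_n},\qquad
\Delta_-(\lambda)=\prod_{n\ \rm odd}\Big(1-\frac\lambda{\lambda_n}\Big)e^{\lambda/\lambda_n}.
$$

Other regularizations multiply them by factors $e^{c\lambda}$. For $\lambda\in\mathbb C\setminus\{\lambda_n\}$ we put $R_\lambda=(L-\pi\lambda s^2)^{-1}$ and

$$
m_+(\lambda)=\langle s,R_\lambda s\rangle,\qquad m_-(\lambda)=\langle sT,R_\lambda sT\rangle,\qquad m_0(\lambda)=\frac{b^2}{4\pi\lambda}\big(m_+(\lambda)-m_+(0)\big).
$$

We call $Q$ an *admissible solution* of (1.3) if it satisfies (1.3) for real $\nu$, is holomorphic for $|\operatorname{Im}\nu|<2$, and is continuous and $O(e^{\theta|\nu|})$ on the closed strip for every $\theta>0$.

**Theorem 2.4.** *Let $\lambda\in\mathbb C\setminus\{0,\lambda_0,\lambda_1,\dots\}$.*

*(i) Set $F_+=(\pi\lambda-a)m_++m_0$ and $F_-=\pi\lambda m_--m_0$. Then*

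$$
\partial_\lambda\log\Delta_\pm(\lambda)=F_\pm(0)-F_\pm(\lambda). \tag{2.5}
$$

*(ii) Suppose that $\alpha_1=\alpha_2=\alpha$. Up to constant factors, (1.3) has exactly one nonzero odd admissible solution $Q_+$ and exactly one nonzero even admissible solution $Q_-$. They do not vanish at $\nu=i$, and*

$$
\partial_\lambda\log\Delta_-=2i\,\frac{Q_+'(i)}{Q_+(i)}-2, \tag{2.6}
$$

$$
\partial_\lambda\log\Delta_+=2i\Big(1-\frac{2\alpha}{\pi^2\lambda}\Big)\frac{Q_-'(i)}{Q_-(i)}-\alpha\int_{\mathbb R}\frac{d\nu}{f(\nu)\cosh^2\frac{\pi\nu}2}. \tag{2.7}
$$

**Remark 2.5.** Expanding these formulas at $\lambda=0$ gives the sums $\sum\lambda_{2m}^{-j}$ and $\sum\lambda_{2m+1}^{-j}$ for every $j\ge2$. For $\alpha=0$ and $j=2$ they equal $\pi m_+(0)=7\zeta(3)$ and $\pi m_-(0)=2$, the values given in [9].

### 2.1. Mellin variables.

Let $D=-i\partial_x$, and extend all functions by zero. Equation (1.1) then reads

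$$
\mathcal H\varphi=k\varphi\quad\text{in }(0,1),\qquad \mathcal H=|D|+\frac{\kappa_1}x+\frac{\kappa_2}{1-x},\qquad k=2\pi\lambda .
$$

At distances of order $1/k$ from an endpoint, this becomes the half-line problem

$$
\Big(|D|+\frac\kappa x\Big)\psi=\psi\quad\text{for }x>0,\qquad\psi=0\quad\text{for }x<0. \tag{2.8}
$$

Write $\widetilde\eta(z)=\int_0^\infty x^z\eta\,dx$. The operator $|D|$ is the Hilbert transform of the derivative, and $\mathrm{p.v.}\int_0^\infty x^z(x-1)^{-1}dx=-\pi\cot\pi z$ for $-1<\operatorname{Re}z<0$. For such $z$ and for $\eta\in C_c^\infty(0,\infty)$ we therefore have

$$
\int_0^\infty x^z\Big(|D|+\frac\kappa x\Big)\eta\,dx=\Phi(z)\,\widetilde\eta(z-1),\qquad\Phi(z)=\kappa+z\cot\pi z. \tag{2.9}
$$

If $\psi$ is sought as a superposition of the powers $x^z$ with density $\mathcal V(z)$, then (2.8) leads to the Carleman equation

$$
\mathcal V(z-1)=\Phi(z)\,\mathcal V(z). \tag{2.10}
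$$

## 3. The auxiliary function.

**Proposition 3.1.** *Let $\kappa>-1/\pi$. The function $\Phi$ is even and meromorphic. Its poles are simple and lie at the nonzero integers. On vertical strips,*

$$
\Phi(z)=(\kappa-iz)\big(1+O(e^{-2\pi\operatorname{Im}z})\big)\qquad\text{as }\operatorname{Im}z\to+\infty. \tag{3.1}
$$

*There is $\varepsilon\in(0,\frac14)$ such that $\operatorname{Re}\Phi>0$ for $|\operatorname{Re}z|\le\varepsilon$.*

**Proof.** The first assertions are properties of the cotangent. The last one follows from (3.1) and evenness when $|\operatorname{Im}z|$ is large. For bounded $\operatorname{Im}z$ it follows by continuity from $\Phi(iy)=\kappa+y\coth\pi y\ge\kappa+1/\pi$. ∎

In this strip $\log\Phi$ denotes the principal branch.

## 4. Solving (2.10)

For $|c|\le\varepsilon$ and $c-1<\operatorname{Re}z<c$ we define

$$
\mathcal V(z)=\sqrt{\frac\pi2}\,\exp\Big(\frac1{2i}\int_{\operatorname{Re}\zeta=c}\log\Phi(\zeta)\,\big[\cot\pi(z-\zeta)-\tan\pi\zeta\big]\,d\zeta\Big), \tag{4.1}
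$$

where the line is oriented upwards. The bracket decays exponentially in $\zeta$. By Cauchy's theorem, the result does not depend on $c$.

**Proposition 4.1.** *The function $\mathcal V$ extends to a meromorphic solution of (2.10), and $\mathcal V(\bar z)=\overline{\mathcal V(z)}$. Its only pole in $-3<\operatorname{Re}z<\varepsilon$ is a simple pole at $z=-2$.*

**Proof.** Formula (4.1) defines a holomorphic function without zeros on $-1-\varepsilon<\operatorname{Re}z<\varepsilon$. If $|\operatorname{Re}z|<\varepsilon$, we compute $\mathcal V(z)$ with $c=\varepsilon$ and $\mathcal V(z-1)$ with $c=-\varepsilon$. The two integrands coincide, and the residue at $\zeta=z$ gives

$$
\log\mathcal V(z-1)-\log\mathcal V(z)=\log\Phi(z).
$$

Equation (2.10) now continues $\mathcal V$ to the plane. Moving to the left, the first poles met are $-2$ and $-3$, which come from the poles of $\Phi$. The symmetry follows from (4.1) with $c=0$. ∎

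We compare $\mathcal V$ with a solution of the equation obtained by replacing $\Phi$ with $\kappa-iz$. Set

$$
\delta=\frac\pi4-I(\kappa),\qquad \mathcal W(z)=\frac{e^{i\delta}}{2i}\,\Gamma(-z-i\kappa)\,e^{-i\pi(z+i\kappa)/2},\qquad\mathcal V_0(z)=\mathcal W(z)+\overline{\mathcal W(\bar z)} .
$$

**Lemma 4.2.** *On $-3\le\operatorname{Re}z\le1$ we have $\mathcal V(z)-\mathcal V_0(z)=O(e^{-|\operatorname{Im}z|})$ as $|\operatorname{Im}z|\to\infty$.*

**Proof.** By symmetry it suffices to let $\operatorname{Im}z\to+\infty$. We first take $z=-\frac12+iv$ and $c=0$. The exponent in (4.1) is then

$$
\frac i2\int_{\mathbb R}\log\Phi(iy)\,\big[\tanh\pi(y-v)-\tanh\pi y\big]dy .
$$

The function $\tanh\pi y-\operatorname{sgn}y$ is odd and decays exponentially. The function $\log\Phi(iy)$ is even, and its derivative is bounded and tends to zero at infinity. We may thus replace both hyperbolic tangents by signs, with an error $o(1)$. The exponent becomes

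$$
-i\int_0^v\log\Phi(iy)\,dy+o(1)=-i\big[v\log v-v+\kappa\log v+I(\kappa)\big]+o(1).
$$

On the other hand, Stirling's formula gives

$$
\mathcal W(-\tfrac12+iv)=\sqrt{\pi/2}\;e^{i(\delta-\pi/4)}\,e^{-i[v\log v-v+\kappa\log v]}\,(1+o(1)).
$$

By the choice of $\delta$, the quotient $\mathcal V/\mathcal W$ tends to $1$ along this line.

Let now $h=\log(\mathcal V/\mathcal W)$ for $-1\le\operatorname{Re}z\le0$ and $\operatorname{Im}z\ge Y$, with $Y$ large. By (4.1) and Stirling's formula, $h$ grows at most polynomially. Since $\mathcal W(z-1)=(\kappa-iz)\mathcal W(z)$, we obtain from (3.1)

$$
h(z-1)-h(z)=E(z):=\log\frac{\Phi(z)}{\kappa-iz}=O(e^{-2\pi\operatorname{Im}z}).
$$

For $\operatorname{Im}z>Y+1$, the same difference equation is solved by

$$
h_*(z)=\frac12\int_Y^\infty E(iy)\,\big[\cot\pi(z-iy)+i\big]\,dy .
$$

When $z$ is close to an edge of the strip, the path is moved slightly away from the pole. For $y<\operatorname{Im}z-1$ the bracket is $O(e^{-2\pi(\operatorname{Im}z-y)})$, and it is bounded on the rest of the path. Hence $h_*=O(e^{-\pi\operatorname{Im}z})$.

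The difference $h-h_*$ has period one and polynomial growth. It is therefore a holomorphic function of $e^{2\pi iz}$ with a removable singularity at the origin. Together with the limit found above, this gives

$$
\mathcal V=\mathcal W\,\big(1+O(e^{-\pi\operatorname{Im}z})\big).
$$

By (2.10) and (3.1), this estimate extends to $-3\le\operatorname{Re}z\le1$. In that strip $\mathcal W$ grows at most polynomially, and $\overline{\mathcal W(\bar z)}=O(|z|^Ce^{-\pi\operatorname{Im}z})$. The lemma follows. ∎

## 5. Estimates on the function $\psi$.

For $x>0$ we define the real, smooth functions

$$
r(x)=\frac1{2\pi i}\int_{\operatorname{Re}z=-1/2}x^z\,(\mathcal V-\mathcal V_0)(z)\,dz,\qquad\psi(x)=\sin(x-\kappa\log x+\delta)+r(x). \tag{5.1}
$$

**Proposition 5.1.** *The function $\psi$ solves (2.8) in the sense of distributions on $(0,\infty)$. For $j=0,1$,*

$$
|(x\partial_x)^jr(x)|\le\frac C{(1+x)^2}\quad(x>0),\qquad|(x\partial_x)^j\psi(x)|\le Cx^{\varepsilon/2}\quad(0<x\le1). \tag{5.2}
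$$

**Proof.** Lemma 4.2 allows us to differentiate under the integral and to move the contour. For $x\ge1$ we move it to $\operatorname{Re}z=-\frac52$. The only pole crossed is $z=-2$, and this gives the bound on $r$.

For $x\le1$ we move it to $\operatorname{Re}z=\varepsilon/2$. We cross only the poles $\mp i\kappa$ of the two terms of $\mathcal V_0$. They contribute $-\sin(\delta-\kappa\log x)$ to $r$, which cancels the sine in (5.1) up to $O(x)$. This proves (5.2).

It remains to verify the equation. For $\theta>0$ and $\operatorname{Re}z=-\frac12$,

$$
\int_0^\infty x^{-z-1-i\kappa}e^{-(\theta-i)x}dx=\Gamma(-z-i\kappa)(\theta-i)^{z+i\kappa},
$$

and the right side is bounded uniformly in $z$ and $0<\theta<1$. Let $u\in L^1(0,\infty)$ be continuous, with $x^{-1/2}u\in L^1$ and $\widetilde u$ integrable on $\operatorname{Re}z=-\frac12$. We insert the factor $e^{-\theta x}$ in the sine term, use Mellin inversion for $u$, and let $\theta\to0$. The result is

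$$
\int_0^\infty\psi u\,dx=\frac1{2\pi i}\int_{\operatorname{Re}z=-1/2}\mathcal V(z)\widetilde u(z)\,dz .
$$

If $\eta\in C_c^\infty(0,\infty)$, this applies to $u=\eta$ and to $u=(|D|+\kappa/x)\eta$. By (2.9) and (2.10),

$$
\int_0^\infty\psi\,\Big(|D|+\frac\kappa x\Big)\eta\,dx=\frac1{2\pi i}\int_{\operatorname{Re}z=-3/2}\mathcal V(z)\widetilde\eta(z)\,dz=\int_0^\infty\psi\eta\,dx .
$$

In the last step we moved the contour across a strip where $\mathcal V$ is holomorphic and polynomially bounded. ∎

## 6. Identities for the eigenfunctions.

Let $J=-i\tanh(\pi P/2)$. This operator is real, antisymmetric and of norm one. It has the principal value kernel

$$
\frac1{\pi\sinh(t-t')}=\frac{s\,s'}{\pi(T-T')}, \tag{6.1}
$$

where $s'=s(t')$ and $T'=T(t')$. In particular $[T,J]$ has rank one. We write $\Lambda=\pi\lambda$, and for a function $\phi$ we set $A=\langle s,\phi\rangle$ and $B=\langle sT,\phi\rangle$.

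**Lemma 6.1.** *Let $\phi$ and $\phi_*$ be real solutions of (2.1), with parameters $\Lambda$ and $\Lambda_*$. Then*

$$
\Lambda(AB_*+BA_*)+bAA_*=-\pi(\Lambda_*-\Lambda)\langle\phi,Js^2\phi_*\rangle, \tag{6.2}
$$

$$
(\Lambda-a)AA_*+\Lambda BB_*=\pi\langle s\phi,s\phi_*\rangle-\pi(\Lambda_*-\Lambda)\langle T\phi,Js^2\phi_*\rangle. \tag{6.3}
$$

**Proof.** Put $q=q(T)=\Lambda(1-T^2)-a-bT$ and $q_*=q+(\Lambda_*-\Lambda)s^2$. Applying $J$ to (2.1) gives

$$
\partial_t\phi=-Jq\phi,\qquad \partial_t\phi_*=-Jq_*\phi_* .
$$

We integrate $\partial_t(\phi\phi_*)$ against $1$ and against $T$. Since $\phi,\phi_*\in H^1$ and $J$ is antisymmetric, we obtain

$$
\langle\phi,(qJ-Jq_*)\phi_*\rangle=0,\qquad\langle\phi,(TJq_*-qJT)\phi_*\rangle=\langle s\phi,s\phi_*\rangle .
$$

Moreover,

$$
\frac{q(T)-q(T')}{T-T'}=-\Lambda(T+T')-b,\qquad\frac{Tq(T')-q(T)T'}{T-T'}=\Lambda-a+\Lambda TT' .
$$

By (6.1), these polynomials multiplied by $ss'/\pi$ are the kernels of $qJ-Jq$ and $TJq-qJT$. Substitution gives (6.2) and (6.3). ∎

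**Proof of Theorem 2.2.** Taking $\phi_*=\phi$ in Lemma 6.1, we find on any real eigenspace

$$
A\,(2\Lambda B+bA)=0,\qquad(\Lambda-a)A^2+\Lambda B^2=\pi\|s\phi\|^2. \tag{6.4}
$$

The second identity is (2.2). It also shows that the linear forms $A$ and $2\Lambda B+bA$ cannot both vanish at a nonzero eigenfunction.

A vector space is not the union of two proper subspaces. By the first identity, one of the two forms therefore vanishes on the whole eigenspace. The other one is then injective, so the eigenspace has dimension one.

Since $\lambda_n$ is simple, $\phi_n$ depends continuously on $(\alpha_1,\alpha_2)$ in $L^2$, up to sign. The conditions $A_n=0$ and $2\pi\lambda_nB_n+bA_n=0$ thus divide the connected set of parameters into two disjoint closed subsets. One of them must be empty, and (1.2) tells us which one. ∎

**Corollary 6.2.** *There is $c>0$ such that $\lambda_{n+1}-\lambda_n\ge c\lambda_n^{-1/2}$ whenever $\lambda_n$ is large enough.*

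**Proof.** We may assume that $\Lambda_{n+1}-\Lambda_n\le1$. By (6.4), each vector $\sqrt{\Lambda_j}\,(A_j,B_j)$ lies within $O(\Lambda_j^{-1})$ of one of the vectors $(\pm1,0)$, $(0,\pm1)$. Take $\phi=\phi_n$ and $\phi_*=\phi_{n+1}$. Then the left side of either (6.2) or (6.3) has modulus $1+O(\Lambda_n^{-1})$.

On the right, $\langle s\phi_n,s\phi_{n+1}\rangle=0$ and $\|s^2\phi_{n+1}\|\le1$. Also $\|\phi_n\|^2\le C\langle\phi_n,L\phi_n\rangle=C\lambda_n$. Both right sides are therefore at most $C(\lambda_{n+1}-\lambda_n)\lambda_n^{1/2}$ in modulus. ∎

## 7. Behaviour of $\lambda_n$ as $n\to\infty$.

### 7.1. Approximate eigenfunctions.

Let $\psi_j$, $r_j$, $\delta_j$ be the objects of Section 5 for $\kappa=\kappa_j$. For large $k$ we put

$$
k_1=k-\kappa_2,\qquad k_2=k-\kappa_1,\qquad\Theta(k)=k-\kappa_1\log k_1-\kappa_2\log k_2+\delta_1+\delta_2 .
$$

**Lemma 7.1.** *If $k$ is large and $\Theta(k)=\pi(n+1)$ for an integer $n$, then $\mathcal H$ has an eigenvalue within $Ck^{-3/2}$ of $k$.*

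**Proof.** All error terms in this proof are measured in $L^2(0,1)$. Define

$$
w_1=e^{i\delta_1}e^{ik_1x}(k_1x)^{-i\kappa_1}\quad(x>0),\qquad w=w_1\,e^{i\kappa_2x}(1-x)^{i\kappa_2}\quad(0<x<1).
$$

Then $w/w_1=1+O(x^2)$ near $x=0$, and

$$
Dw_1=\Big(k_1-\frac{\kappa_1}x\Big)w_1,\qquad Dw=\Big(k-\frac{\kappa_1}x-\frac{\kappa_2}{1-x}\Big)w. \tag{7.1}
$$

Choose a smooth real function $\chi$ with $\chi=1$ for $x\le\frac13$ and $\chi(x)+\chi(1-x)=1$. For $x>0$ let

$$
u_1=\chi\,\big(\operatorname{Im}w+r_1(k_1x)\big)=\psi_1(k_1x)+\operatorname{Im}h-\rho_1,
$$

where $h=\chi w-w_1$ and $\rho_1=(1-\chi)\,r_1(k_1x)$. We write

$$
\mathcal H-k=\mathcal H_1+\frac{\kappa_2x}{1-x},\qquad \mathcal H_1=|D|+\frac{\kappa_1}x-k_1,
$$

and apply $\mathcal H_1$ to each of the three terms of $u_1$.

By Proposition 5.1 and scaling, $\mathcal H_1[\psi_1(k_1\cdot)]=0$. By Lemma 9.1, $|D|h=Dh+O(k^{-3/2})$, so (7.1) gives

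$$
\mathcal H_1h=-i\chi'w-\frac{\kappa_2x}{1-x}\chi w+O(k^{-3/2}).
$$

The function $\rho_1$ is supported in $x\ge\frac13$. By (5.2), it is $O(k^{-2})$ in $H^1(\mathbb R)$ and in $C^1$. Hence $\mathcal H_1\rho_1=-k\rho_1+O(k^{-2})$. The same estimate (5.2) gives $x\,r_1(k_1x)=O(k^{-3/2})$. Adding these contributions, and using that $|D|$ is real, we obtain

$$
(\mathcal H-k)u_1=-\chi'\operatorname{Re}w+k\rho_1+O(k^{-3/2}). \tag{7.2}
$$

Let $u_2$ and $\rho_2$ be obtained by the same construction, with $x$ replaced by $1-x$ and the indices exchanged. The function $w$ is then replaced by $e^{i\Theta(k)}\bar w=(-1)^{n+1}\bar w$. Since $\chi'(1-x)=\chi'(x)$, the terms containing $\chi'$ cancel for $u=u_1+(-1)^nu_2$. With $\rho=\rho_1+(-1)^n\rho_2$ we have

$$
u=\operatorname{Im}w+O(k^{-1/2}),\qquad(\mathcal H-k)u=k\rho+O(k^{-3/2}),\qquad\|\rho\|_{C^1[0,1]}\le Ck^{-2}.
$$

To remove the term $k\rho$, let $\vartheta=\min\{1,kx,k(1-x)\}$ on $[0,1]$. The functions $k(1-\vartheta)\rho$, $(\vartheta\rho)'$ and $\vartheta\rho/(x(1-x))$ are all $O(k^{-3/2})$. Therefore

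$$
(\mathcal H-k)(u+\vartheta\rho)=k(1-\vartheta)\rho+\mathcal H(\vartheta\rho)+O(k^{-3/2})=O(k^{-3/2}). \tag{7.3}
$$

By (5.2), the function $u+\vartheta\rho$ belongs to $H^1(\mathbb R)$ in the variable $t$. It thus lies in the form domain. Since $C_c^\infty(0,1)$ is a form core, (7.3) places it in the operator domain. Its squared norm tends to $\frac12$ by the Riemann–Lebesgue lemma. The spectral theorem concludes the proof. ∎

### 7.2. Identification of the index.

**Proof of Theorem 2.3.** For large $n$, the equation $\Theta(k)=\pi(n+1)$ has a unique large solution $k_n^*$, which is continuous in the parameters. It satisfies

$$
k_n^*=N_n+a\log k_n^*-\frac{2\kappa_1\kappa_2}{k_n^*}+O(n^{-2}).
$$

Iterating this relation shows that $k_n^*$ has the expansion on the right side of (2.4).

Let the parameters vary on the segment joining $(0,0)$ to $(\alpha_1,\alpha_2)$, and fix $n$ large. At each point of the segment, Lemma 7.1 provides an index $j$ with

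$$
|2\pi\lambda_j-k_n^*|\le Cn^{-3/2}.
$$

By Corollary 6.2, every other eigenvalue of $\mathcal H$ is at distance at least $c'n^{-1/2}$ from $k_n^*$, for some $c'>0$. Since the eigenvalues are continuous, $j$ is constant along the segment. At $(0,0)$ we have $k_n^*=\pi(n+\frac34)$, and (1.2) gives $j=n$. ∎

## 8. The spectral determinants.

### 8.1. Arbitrary masses.

**Proof of Theorem 2.4 (i).** The functions $\phi_n/\sqrt{\lambda_n}$ form an orthonormal basis of $H^{1/2}$ for the scalar product defined by $L$. Therefore

$$
m_+(\lambda)=\sum_n\frac{A_n^2}{\lambda_n-\lambda},\qquad m_-(\lambda)=\sum_n\frac{B_n^2}{\lambda_n-\lambda},
$$

and both series converge absolutely. By Theorem 2.2, only even $n$ contribute to $m_+$. For such $n$ we have $b^2A_n^2=4\Lambda_n^2B_n^2$, so that

$$
m_0(\lambda)=\sum_{n\ \rm even}\frac{\Lambda_nB_n^2}{\lambda_n-\lambda}.
$$

Using (2.2), we find

$$
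F_+(\lambda)=\sum_{n\ \rm even}\Big(\frac1{\lambda_n-\lambda}-\pi A_n^2\Big),\qquad
F_-(\lambda)=\sum_{n\ \rm odd}\Big(\frac1{\lambda_n-\lambda}-\frac1{\lambda_n}\Big)-\pi\sum_{n\ \rm even}B_n^2 .
$$

Subtracting these expressions from their values at $\lambda=0$ gives (2.5). ∎

### 8.2. Equal masses.

**Proof of Theorem 2.4 (ii).** Now $b=0$ and $L=f(P)$. Let $Q$ be an even or odd admissible solution. We set

$$
(\sigma,\ell,m)=(s,\,1,\,m_+)\ \text{ if $Q$ is even},\qquad(\sigma,\ell,m)=(sT,\,-i\nu,\,m_-)\ \text{ if $Q$ is odd}.
$$

In both cases $\widehat\sigma=\pi\ell/\cosh\frac{\pi\nu}2$. Define $U=Q/\cosh\frac{\pi\nu}2$, and define $\phi\in H^1$ by $f\widehat\phi=U$. Equation (1.3) becomes

$$
U(\nu+2i)+U(\nu-2i)+2U(\nu)=4\Lambda\widehat\phi(\nu).
$$

We take inverse Fourier transforms and move the contours back to the real axis. The function $U$ decays exponentially, and its residues at $\pm i$ are $\pm2Q(\pm i)/(\pi i)$. This gives

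$$
4\cosh^2t\;L\phi-\frac2\pi\big(Q(i)e^t+Q(-i)e^{-t}\big)=4\Lambda\phi,
$$

that is,

$$
\phi=\frac{Q(i)}\pi R_\lambda\sigma. \tag{8.1}
$$

Hence $Q(i)$ determines $Q$. This proves uniqueness, and shows that $Q(i)\ne0$ unless $Q\equiv0$.

The Fourier transform of the equation for $\phi$ gives, for real $\nu$ and then by continuation for $|\operatorname{Im}\nu|<2$,

$$
Q(\nu)=\Lambda\cosh\frac{\pi\nu}2\;\widehat{s^2\phi}(\nu)+Q(i)\,\ell(\nu). \tag{8.2}
$$

Since $e^ts^2=s+sT$ and $R_\lambda$ preserves parity, $\widehat{s^2\phi}(i)=Q(i)\,m(\lambda)/\pi$. Differentiating (8.2) at $\nu=i$ yields

$$
2i\,\frac{Q_-'(i)}{Q_-(i)}=-\pi\lambda\,m_+(\lambda),\qquad2i\,\frac{Q_+'(i)}{Q_+(i)}=2-\pi\lambda\,m_-(\lambda).
$$

We insert these identities in (2.5), where $m_0=0$ and $a=2\alpha/\pi$. By Plancherel's formula, $a\,m_+(0)$ is the constant subtracted in (2.7). This proves (2.6) and (2.7).

For existence, define $\phi$ by (8.1) and $Q$ by (8.2), with $1$ in place of $Q(i)$. Lemma 9.2 gives the required regularity and growth of $Q$. On the real axis $Q=f\widehat\phi\cosh\frac{\pi\nu}2$. Equation (1.3) then follows from (8.2), because $\ell$ is affine and $(e^{2t}+e^{-2t}+2)s^2=4$. The function $Q$ has the parity of $\sigma$, and its value at $i$ is $1$. ∎

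## 9. Appendix: Two technical lemmas.

**Lemma 9.1.** *Let $g$ be smooth on $[0,\infty)$ and constant for large $x$, with $g(0)=g'(0)=0$. Let $h_0=x^{-i\kappa}g(x)$ for $x>0$, extended by zero. Then, for $k\ge1$,*

$$
\|(|D|-D)(e^{ikx}h_0)\|_{L^2(\mathbb R)}\le Ck^{-3/2}.
$$

**Proof.** Subtract from $h_0$ the function $\frac12g''(0)\,x_+^{2-i\kappa}e^{-x}$, whose Fourier transform is a multiple of $(1+ip)^{-3+i\kappa}$. The third distributional derivative of the difference belongs to $L^1$. Hence, away from $p=0$, the distribution $\widehat h_0$ is a continuous function bounded by $C|p|^{-3}$.

The symbol of $|D|-D$ is $2|p|\mathbf 1_{p<0}$, which vanishes near the singular point $p=k$. The square of the norm is therefore at most

$$
C\int_0^\infty p^2(p+k)^{-6}dp\le Ck^{-3}.\qquad ∎
$$

**Lemma 9.2.** *Let $b=0$, $\lambda\notin\{\lambda_n\}$ and $\phi=R_\lambda\sigma$, with $\sigma=s$ or $\sigma=sT$. Then $\widehat{s^2\phi}$ is holomorphic for $|\operatorname{Im}\nu|<2$. On the closed strip it is continuous and $O(e^{-\theta|\nu|})$ for every $\theta<\pi/2$.*

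**Proof.** We use complex translations, following the idea of [1]. For $|\operatorname{Im}\tau|<\pi/2$ let $s_\tau=s(\cdot+\tau)$ and $\sigma_\tau=\sigma(\cdot+\tau)$. The operators $K_\tau=\Lambda L^{-1}s_\tau^2$ form a holomorphic family of Hilbert–Schmidt operators. For real $\tau$ they are unitarily equivalent to $K_0$. The determinant $\det_2(1-K_\tau)$ is therefore constant, and it is nonzero.

It follows that $\phi_\tau=(1-K_\tau)^{-1}L^{-1}\sigma_\tau$ is holomorphic in $\tau$ with values in $L^2$. For real $\tau$ it equals $\phi(\cdot+\tau)$. Since $1/f\in H^1$, the convolution kernel of $L^{-1}$ is integrable. Thus

$$
\phi_\tau=L^{-1}(\Lambda s_\tau^2\phi_\tau+\sigma_\tau)\in L^1 .
$$

By continuation in $\tau$, we have $\widehat{s_\tau^2\phi_\tau}(\nu)=e^{i\nu\tau}\,\widehat{s^2\phi}(\nu)$ for $|\operatorname{Im}\nu|<2$. As $|s_\tau^2|\le C_\tau e^{-2|t|}$, the left side is bounded and continuous on the closed strip. Taking $\tau=\pm i\theta$ proves the lemma. ∎
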